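\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\mN}{\mathcal N}
\newcommand{\mC}{\mathcal C}
\newcommand{\bp}{\mathbf p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Universality of congruences for the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

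\begin{abstract}
For each prime $\ell\geq5$, Ahlgren and Ono produced arithmetic progressions on which the partition function $p(n)$ is congruent to zero modulo a given power of $\ell$. We prove that zero can be replaced, up to a power of $\ell$ and to any precision, by the trace over Heegner points of an arbitrary $\ell$-adically continuous function on $Y_0(6)$. These traces form an infinite-dimensional Banach space, which we show is exactly the closed span of the Hecke translates of the partition function. In particular, the smallest parts function and square roots of central $L$-values of quadratic twists occur as values of $p(n)$ along progressions. We deduce congruences which do not follow from any finite set of linear congruences. The proof uses the Bruinier--Ono formula, $\ell$-adic approximation on a modular curve of level $6\ell^2$, and the image of the Galois representation over a big Hecke algebra.
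\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ be the number of partitions of $n$, with $p(n):=0$ unless $n$ is a non-negative integer. A \emph{linear congruence} modulo $M$ is a statement that $p(An+B)\equiv0\pmod M$ for all integers $n$. Ramanujan found the first examples, for $M=5,7,11$, and Ono \cite{O1} proved that there are examples for every prime modulus $\ell\geq5$. Fix such a prime, and define
\begin{gather*}
\mN:=\left\{n\geq1\ :\ n\equiv23\!\!\pmod{24},\ \ \pfrac{-n}\ell=-1\right\}.
\end{gather*}
Ahlgren and Ono \cite{AO} showed that for each $N$, a positive proportion of primes $Q$ satisfy
\begin{gather}\label{eq:AO}
p\pfrac{Q^2n+1}{24}\equiv0\pmod{\ell^N}\quad\text{for all $n\in\mN$ with $Q\,\|\,n$}.
\end{gather}
Further families were found by Atkin \cite{At} and by Ahlgren, Allen and Tang \cite{AAT}. In the other direction, Radu \cite{Ra}, Ahlgren, Beckwith and Raum \cite{ABR}, and Ahlgren and Beckwith \cite{AB} proved that linear congruences of other shapes are impossible or scarce.

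All of this work concerns progressions on which $p(n)$ vanishes. We ask what other functions can appear on the right side of a congruence such as \eqref{eq:AO}. Newman's conjecture, recently proved for moduli prime to $6$ \cite{New}, says that every residue is a value of $p(n)$ infinitely often, but it does not prescribe $p(n)$ along a progression. Some identifications are known for small primes. Guo and Ono \cite{GO} related partition values modulo $\ell$, for $13\leq\ell\leq31$, to central $L$-values in weight $\ell-3$. For $\ell=5,7,13$, Garvan \cite[Theorem~2.1]{Ga} related $p(n)$ modulo $\ell$ to Andrews' function $\spt(n)$, the total number of smallest parts in the partitions of $n$.

We will show that for every $\ell$ the possible right sides fill an infinite-dimensional space. We begin with two special cases of the main result, Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:spt}
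Suppose that $\ell\geq5$ is prime and that $k\geq1$. For every sufficiently large $e$ there is an integer $r\geq1$ such that a positive proportion of primes $Q$ satisfy
\begin{gather*}
p\pfrac{Q^{2r}n+1}{24}\equiv\frac{\ell^e}n\spt\pfrac{n+1}{24}\pmod{\ell^{e+k}}
\end{gather*}
for all $n\in\mN$ with $\pfrac{-n}Q=-1$.
\end{theorem}

Write $E^{(-n)}$ for the quadratic twist of an elliptic curve $E$ by $\Q(\sqrt{-n})$.

\begin{theorem}\label{thm:E}
Suppose that $E/\Q$ has conductor $6\ell$, that it has split multiplicative reduction at $2$ and $3$, and that $L(E,1)\neq0$. For every sufficiently large $N$ there are an integer $r\geq1$ and a positive proportion of primes $Q$ for which the following are true.
\begin{enumerate}
\item If $n\in\mN$, $\pfrac{-n}Q=-1$, and $E^{(-n)}(\Q)$ is infinite, then
\begin{gather}\label{eq:Econg}
p\pfrac{Q^{2r}n+1}{24}\equiv0\pmod{\ell^N}.
\end{gather}
\item The arguments of $p$ in part \textup{(1)} are not covered by the progressions of finitely many linear congruences modulo $\ell^N$.
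\end{enumerate}
\end{theorem}

\begin{remark}
For $\ell=19$ one may take $E:y^2+xy=x^3-8x$ (see \cite{Cr}). The points with $x=-v/144$ show that \eqref{eq:Econg} holds along the cubic polynomial
\begin{gather*}
n=v^3-36v^2-165888v
\end{gather*}
for all large $v\equiv419\pmod{456}$ with $\pfrac{-n}Q=-1$.
\end{remark}

The general statement involves Heegner points. Fix an isomorphism $\C\cong\C_\ell$ and let $Y:=Y_0(6)$. For a function $\Psi$ on $Y$ and $n\in\mN$, define
\begin{gather}\label{eq:trace}
\Tr\Psi(n):=\frac14\sum_{[a,b,c]}\pfrac{12}b\,\Psi\pfrac{-b+\sqrt{-n}}{2a}.
\end{gather}
The sum is over $\Gamma_0(6)$-classes of positive definite binary quadratic forms, primitive or not, with discriminant $-n$ and $6\mid a$. Let $\mC_0$ be the space of traces of locally constant functions $Y(\C_\ell)\to\Q_\ell$. Its elements are coefficients of ternary theta series of weight $\frac32$, as in \cite{Gr}. Let $\mC$ be the closure of $\mC_0$ in the Banach space of bounded functions $\mN\to\Q_\ell$. We will see that $\mC$ contains every $\Q_\ell$-valued trace of a continuous function, as well as
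\begin{gather*}
\bp(n):=n\,p\pfrac{n+1}{24}.
\end{gather*}
For primes $Q\nmid6\ell$, the Hecke operator in weight $\frac32$ is given by
\begin{gather}\label{eq:hecke}
(g|T_Q)(n):=\pfrac{12}Qg(Q^2n)+\pfrac{-n}Qg(n)+\pfrac{12}QQ\,g\pfrac n{Q^2}.
\end{gather}
We define $T_m$ for $(m,6\ell)=1$ by multiplicativity and the rule $T_{Q^{r+1}}=T_QT_{Q^r}-QT_{Q^{r-1}}$. A congruence modulo $\ell^N$ means that the difference takes values in $\ell^N\Z_\ell$.

\begin{theorem}\label{thm:main}
Suppose that $\ell\geq5$ is prime, that $g\in\mC$, and that $k\geq1$. For every sufficiently large $e$ the following are true.
\begin{enumerate}
\item A positive proportion of primes $Q$ satisfy $\bp|T_Q\equiv\ell^eg\pmod{\ell^{e+k}}$.
\item There is an integer $r\geq1$ such that a positive proportion of primes $Q$ satisfy
\begin{gather}\label{eq:main}
p\pfrac{Q^{2r}n+1}{24}\equiv\frac{\ell^e}n\,g(n)\pmod{\ell^{e+k}}
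\end{gather}
for all $n\in\mN$ with $\pfrac{-n}Q=-1$. Given $n_1\in\mN$, we may also require that $\pfrac{-n_1}Q=-1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $g=0$ of part (1) gives \eqref{eq:AO}. Since every $\bp|T_Q$ lies in $\mC$, part (1) holds for all $k$ \emph{only} when $g\in\mC$. The factor $\ell^e$ cannot be removed, because $\mC$ is infinite-dimensional while the Hecke translates of $\bp$ span a finite-dimensional space modulo $\ell$.
\end{remark}

It is expected that $\ell\nmid p(n)$ for a positive proportion of $n$. No statement of this kind is known modulo any power of $\ell$. The theorem reduces such a statement to its analogue for any one element of $\mC$.

\begin{corollary}\label{cor:density}
Suppose that for some $g\in\mC$ the $\ell$-adic valuation of $g(n)$ is bounded on a set of positive upper density. Then for some $N$ the set $\{n:p(n)\not\equiv0\pmod{\ell^N}\}$ has positive upper density.
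\end{corollary}

\begin{remark}
We cannot verify this hypothesis for any $g$, so the density problem remains open. We also give no bound for $e$, we say nothing about $\ell=2,3$, and we do not address the non-existence questions of \cite{ABR}.
\end{remark}

The first half of the proof is a linear statement. Let $\chi:=\pfrac\bullet\ell$ if $\ell\equiv\pm1\pmod{24}$, and let $\chi$ be the trivial character otherwise. In both cases $\chi(2)=\chi(3)=1$.

\begin{theorem}\label{thm:dense}
The functions $\bp|T_m$ with $(m,6\ell)=1$ and $\chi(m)=1$ span a dense subspace of $\mC$.
\end{theorem}

Here is an outline of the arguments. Bruinier and Ono \cite{BO} expressed $\bp$ as the trace of the Maass derivative of a form of weight $-2$. For $n\in\mN$ the Heegner points have supersingular reduction, a fact which was used modulo $\ell$ by Ono \cite{O2} and Rolen \cite{Ro}. In Section~\ref{sec:background} we place all of these points in one compact set, using the quaternionic description of Serre \cite{Se} and Howe \cite{Ho}.

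In Section~\ref{sec:dense} we prove Theorem~\ref{thm:dense}. We prescribe the values and first derivatives of a weakly holomorphic form on this compact set, while confining its polar exponents to one class modulo $\ell$.

In Section~\ref{sec:main} we replace a linear combination of Hecke operators by a single operator. For this we need many diagonal matrices in the image of Galois over the whole Hecke algebra. The use of Pink's theory \cite{Pi} for such a purpose is due to Hida \cite{Hi}, Bella\"iche \cite{Be}, and Conti, Lang and Medvedovsky \cite{CLM}. In our setting a Frobenius element at $2$ has constant eigenvalues, which lets us treat all components together without any hypothesis on the residual representations. The remaining results are deduced in Section~\ref{sec:apps}.

\section{Background}\label{sec:background}

\subsection{Traces}
Points of $Y$ are pairs $(E,C)$, where $C$ is a cyclic subgroup of order $6$ of an elliptic curve $E$. The points in \eqref{eq:trace} are the pairs $(E,E[\mathfrak n])$, where $E$ has multiplication by the order of discriminant $-n$ and $\mathfrak n$ is one of its four ideals of norm $6$. The ideal corresponds to $b\pmod{12}$, and conjugating its factor above $2$ or above $3$ changes the sign of $\pfrac{12}b$. Let $W_2$, $W_3$, $W_6$ be the Atkin--Lehner involutions. For $p\in\{2,3\}$ it follows that
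\begin{gather}
\Tr(\Psi|W_p)=-\Tr\Psi,\label{eq:AL}\\
\Tr\Psi=0\quad\text{if $\Psi(E,C)$ depends only on $(E,C[p])$}.\label{eq:old}
\end{gather}
If $\Psi|T_m$ denotes the sum of $\Psi$ over all quotients of degree $m$, then the Hecke relation for Heegner divisors \cite[\S II.1]{GKZ} gives
\begin{gather}\label{eq:equiv}
\Tr(\Psi|T_m)=(\Tr\Psi)|T_m.
\end{gather}
Induction using \eqref{eq:hecke} shows that for any function $g$ on $\mN$ we have
\begin{gather}\label{eq:mult}
\pfrac{12}Q^rg(Q^{2r}n)=\big(g|(T_{Q^r}+T_{Q^{r-1}})\big)(n)\quad\text{if }\pfrac{-n}Q=-1.
\end{gather}

Let $q:=e^{2\pi i\tau}$ and $\theta:=q\frac d{dq}$. The Maass operator $\partial:=\theta+\frac1{2\pi\operatorname{Im}\tau}$ raises weight $-2$ to weight $0$. It commutes with the slash operators, which we normalize so that scalars act trivially. Define
\begin{gather*}
F:=\frac{E_2(\tau)-2E_2(2\tau)-3E_2(3\tau)+6E_2(6\tau)}{2\,\eta(\tau)^2\eta(2\tau)^2\eta(3\tau)^2\eta(6\tau)^2}=q^{-1}-10-\cdots.
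\end{gather*}
This form has weight $-2$ on $\Gamma_0(6)$, and $F|W_2=F|W_3=-F$. Bruinier and Ono \cite[Theorem~1.1]{BO} and Ahlgren and Andersen \cite{AA} proved respectively that
\begin{gather}\label{eq:BO}
\bp=-\Tr\partial F,\qquad12\spt\pfrac{n+1}{24}=\Tr(f+\partial F)(n),
\end{gather}
where $f$ is a certain regular function on $Y$.

Fix a Hauptmodul $y$ for $\Gamma_0(6)$ with its pole at a cusp. Since $\Gamma_0(6)$ has no elliptic points, $\theta y$ has no zeros in the upper half-plane. If $\Phi=h/\theta y$ has weight $-2$ on a subgroup of $\Gamma_0(6)$, we call $(h,dh/dy)$ the \emph{jet} of $\Phi$. We have
\begin{gather}\label{eq:jet}
\partial\Phi=\frac{dh}{dy}+s\,h,\qquad s:=\partial(1/\theta y).
\end{gather}

\subsection{A compact set of supersingular points}
Let $\mathcal W\subset\C_\ell$ be the ring of Witt vectors of $\overline{\mathbb F}_\ell$. Let $\mathcal F/\mathcal W$ be the Lubin--Tate formal group of height $2$ with endomorphism ring $\Z_{\ell^2}$. Let $Z\subset Y(\mathcal W)$ be the set of points whose formal group is isomorphic to $\mathcal F$. This set is stable under isogenies of degree prime to $\ell$. If $n\in\mN$, then the order of discriminant $-n$ has $\ell$-adic completion $\Z_{\ell^2}$. So $Z$ contains every point in \eqref{eq:trace}, and $\Tr\Psi$ is defined for functions $\Psi$ on $Z$.

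Let $\mathcal X$ be the set of isomorphism classes of triples $(E,C,\iota)$ over $\overline{\mathbb F}_\ell$, where $\iota$ is an isomorphism of the formal group of $E$ with the reduction of $\mathcal F$. Let $B$ be the quaternion algebra ramified at $\ell$ and $\infty$, and let $\mathcal O$ be the maximal order of $B_\ell$. By \cite{Se,Ho} there is a bijection
\begin{gather}\label{eq:deuring}
\mathcal X\cong B^\times\backslash(B\otimes\mathbb A_f)^\times/U,
\end{gather}
where $U$ is the group of level $\Gamma_0(6)$ away from $\ell$. It is compatible with the Hecke and Atkin--Lehner correspondences away from $\ell$, and $\mathcal O^\times$ acts by changing $\iota$. In particular $\mathcal X$ is profinite. The Serre--Tate theorem gives a bijection $\mathcal X/\Z_{\ell^2}^\times\to Z$.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item This bijection is a homeomorphism, so $Z$ is compact.
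\item There is a continuous function $Z\to\C_\ell$ which agrees with $s$ at every point in \eqref{eq:trace}.
\item No two curves in $Z$ are related by a cyclic isogeny of degree $\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $E$ in $Z$, the action of $\Z_{\ell^2}$ on the formal group splits the Hodge filtration of $H^1_{\mathrm{dR}}(E/\mathcal W)$. Every element of $\ell^N\mathcal O$ lifts to an endomorphism of $\mathcal F\bmod\ell^N$. So every element of $1+\ell^{2N}\mathcal O$ lifts to an automorphism of $\mathcal F\bmod\ell^N$ which acts trivially on de Rham cohomology. It follows that the curve $E\bmod\ell^N$ with its splitting is a locally constant function on $\mathcal X$. This proves (1).

The function $s$ is the sum of a regular function on $Y$ and a constant multiple of $E_2^*/\theta y$, where $E_2^*$ is the non-holomorphic Eisenstein series. By Katz \cite{Ka}, the value of $E_2^*$ at a CM curve is, up to a fixed constant, the difference between the CM splitting and the algebraic splitting given by a Weierstrass model. At the points in \eqref{eq:trace} the CM splitting is the one above. This proves (2).

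An isogeny between curves in $Z$ induces an endomorphism of $\mathcal F$, which is a unit times a power of $\ell$. So the $\ell$-part of its kernel has the form $E[\ell^i]$. This proves (3).
\end{proof}

Continuous functions on $Z$ are uniform limits of locally constant functions, and these extend to locally constant functions on $Y(\C_\ell)$. The map $\Tr$ does not increase the supremum norm, and there is a continuous $\Q_\ell$-linear projection $\C_\ell\to\Q_\ell$. Therefore every $\Q_\ell$-valued trace of a continuous function $Z\to\C_\ell$ lies in $\mC$. By \eqref{eq:BO}, \eqref{eq:jet} and Lemma~\ref{lem:Z}, we conclude that
\begin{gather}\label{eq:inC}
\bp\quad\text{and}\quad n\mapsto\spt\pfrac{n+1}{24}\quad\text{lie in }\mC.
\end{gather}

\subsection{The Hecke algebra}
Let $\Sigma_\infty$ be the set of weight $2$ newforms on the groups $\Gamma_0(6\ell^i)$ with $a_2=a_3=1$. For $x\in\Sigma_\infty$, let $\mathcal O_x$ be the ring of integers of its $\ell$-adic coefficient field. Let $R\subset\prod_x\mathcal O_x$ be the closed $\Z_\ell$-subalgebra generated by the elements $T_Q:=(a_Q(x))_x$ for $Q\nmid6\ell$. This is a compact ring, and we regard each $x$ as a homomorphism $R\to\overline\Q_\ell$.

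\begin{lemma}\label{lem:action}
Each $g\in\mC_0$ lies in a finite-dimensional Hecke-stable subspace of $\mC_0$ on which the operators $T_Q$ act semisimply, with systems of eigenvalues in $\Sigma_\infty$. Consequently $R$ acts on $\mC$ by operators of norm at most $1$, and for each $g\in\mC$ the map $T\mapsto g|T$ is continuous on $R$.
\end{lemma}

\begin{proof}
By \eqref{eq:deuring} and Lemma~\ref{lem:Z}, a locally constant function on $Z$ is a finite sum of such functions lying in irreducible automorphic representations $\pi$ of $B^\times$. These are trivial at infinity and have trivial central character.

If $\pi_p$ is unramified for some $p\in\{2,3\}$, then its Iwahori-fixed vectors are spanned by a spherical vector and its image under $W_p$. By \eqref{eq:AL} and \eqref{eq:old}, $\pi$ contributes nothing to the trace. This includes the one-dimensional representations. Otherwise, the Jacquet--Langlands correspondence attaches to $\pi$ a weight $2$ newform of level $6\ell^i$. By \eqref{eq:AL} it contributes only if $W_2=W_3=-1$, that is, if $a_2=a_3=1$.

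The first assertion now follows from \eqref{eq:equiv}. The second follows by taking limits, since the operators \eqref{eq:hecke} have norm at most $1$.
\end{proof}

Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $6\ell\infty$, and let $\varepsilon$ be the $\ell$-adic cyclotomic character. Each $x\in\Sigma_\infty$ has a Galois representation $\rho_x:G\to\GL_2(\mathcal O_x)$ with determinant $\varepsilon$. Put $\rho:=\prod\rho_x$ and $t:=\operatorname{tr}\rho$. Then $t(\operatorname{Frob}_Q)=T_Q$, so $t$ is a continuous function $G\to R$. We need three standard facts.
\begin{enumerate}
\item[(G1)] On the decomposition groups at $2$ and $3$ we have $t=1+\varepsilon$. This is local-global compatibility for $a_2=a_3=1$.
\item[(G2)] The image under $\rho_x$ of every open subgroup of $G$ is Zariski dense in $\GL_2$. This follows from \cite{Ri}, since $x$ is special at $2$ and so does not have complex multiplication.
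\item[(G3)] $R$ is a finite product of complete Noetherian local rings with finite residue fields. Indeed, only finitely many residual systems of eigenvalues have tame level $6$ \cite{Jo}, and each local factor of $R$ is a quotient of a pseudodeformation ring, which is Noetherian \cite[\S3]{Ch}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

We first express the trace of a Maass derivative in terms of $\bp$. Write $m'$ for the largest divisor of $m$ which is prime to $6$.

\begin{lemma}\label{lem:principal}
Suppose that $\Phi$ is a weakly holomorphic form of weight $-2$ on $\Gamma_0(6)$ whose only pole is at $\infty$. Suppose that its principal part is $\sum c(m)q^{-m}$, with $c(m)=0$ for $\ell\mid m$. Then
\begin{gather*}
\Tr\partial\Phi=-\frac14\sum_mm\,c(m)\,\bp|T_{m'}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the space of weakly holomorphic forms of weight $-2$ on $\Gamma_0(6)$ with $W_2=W_3=-1$. The Atkin--Lehner involutions permute the cusps transitively and the weight is negative, so an element of $\mathcal M$ is determined by its principal part at $\infty$.

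If $(m,6\ell)=1$, then $mF|T_m\in\mathcal M$ has principal part $q^{-m}$. By \eqref{eq:equiv} and \eqref{eq:BO}, its image under $\Tr\partial$ is $-m\,\bp|T_m$.

Now let $\{p,p'\}=\{2,3\}$ and $m\geq1$. Since $S_4(\Gamma_0(p'))=0$, Serre duality gives a form $f_m=q^{-m}+O(1)$ of weight $-2$ on $\Gamma_0(p')$ with $f_m|W_{p'}=-f_m$. Then
\begin{gather*}
f_m-f_m|W_p=f_m(\tau)-p^{-1}f_m(p\tau)=q^{-m}-p^{-1}q^{-pm}+O(1)
\end{gather*}
lies in $\mathcal M$, and it is annihilated by $\Tr\partial$ by \eqref{eq:AL} and \eqref{eq:old}. By induction, for each $m$ prime to $\ell$ there is a form $q^{-m}+O(1)$ in $\mathcal M$, and its image is $-m\,\bp|T_{m'}$.

Finally, by \eqref{eq:AL} we may replace $\Phi$ by $\frac14(\Phi-\Phi|W_2-\Phi|W_3+\Phi|W_6)\in\mathcal M$. This form has principal part $\frac14\sum c(m)q^{-m}$.
\end{proof}

The next lemma says that values and derivatives are independent on $\ell$-adic compact sets.

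\begin{lemma}\label{lem:runge}
Let $X'$ be the compact modular curve of a torsion-free subgroup of finite index in $\Gamma_1(6)$. Let $Z'\subset X'(\C_\ell)$ be a compact set containing no cusp. Then every continuous function $Z'\to\C_\ell^2$ is a uniform limit of jets of weight $-2$ forms on $X'$ whose only pole is at $\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the closure of the space of these jets. The curve $V:=X'\setminus\{\infty\}$ is affine, so its regular functions separate the points of $Z'$. By Kaplansky's version of the Stone--Weierstrass theorem \cite{Kap}, they are dense in the continuous functions on $Z'$.

Let $S\subset Z'$ be open and closed, and choose a regular function $u$ on $V$ with $\sup_{Z'}|u-1_S|<1$. As $i\to\infty$ we have, uniformly on $Z'$,
\begin{gather*}
u^{\ell^i}\longrightarrow1_S,\qquad\frac d{dy}u^{\ell^i}=\ell^iu^{\ell^i-1}\frac{du}{dy}\longrightarrow0.
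\end{gather*}
So the jet of $u^{\ell^i}H$ tends to $1_S$ times the jet of $H$. Hence $\mathcal J$ is stable under multiplication by $1_S$.

Since $V$ is affine and $y$ gives a local coordinate at each point of $Z'$, the jet at any one point can be prescribed. A continuous function is therefore approximated by a jet near each point. Partition $Z'$ into finitely many open and closed sets on which such approximations hold, multiply by their characteristic functions, and add.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\Psi:Z\to\Q_\ell$ be locally constant. It suffices to approximate $\Tr\Psi$.

Let $X'$ be the curve of $\Gamma':=\Gamma_1(6\ell)\cap\Gamma_0(\ell^2)$, and let $\pi:X'\to X_0(6)$ be the projection, of degree $d$. It is unramified over $Y$ and at the cusp $\infty$ of $X'$. The translation $\tau\mapsto\tau+1/\ell$ normalizes $\Gamma'$, so it defines an automorphism $\nu$ of $X'$ fixing $\infty$. For $a\pmod\ell$ put
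\begin{gather*}
Z_a:=\nu^a\big(\pi^{-1}(Z)\big).
\end{gather*}
These sets are compact because $\pi$ is finite. If $a\not\equiv0$, then the elliptic curves at $\tau$ and $\tau+a/\ell$ are related by a cyclic isogeny of degree $\ell^2$. So $Z_a$ is disjoint from $Z_0$ by Lemma~\ref{lem:Z}.

By Lemma~\ref{lem:runge} there is a sequence of weight $-2$ forms $H_i$ on $X'$, with poles only at $\infty$, whose jets converge uniformly to
\begin{gather*}
\big(0,\ d^{-1}\Psi\circ\pi\big)\ \text{ on }Z_0,\qquad(0,0)\ \text{ on }\bigcup_{a\not\equiv0}Z_a.
\end{gather*}
Let $\Phi_i$ be the trace from $X'$ to $X_0(6)$ of
\begin{gather}\label{eq:sieve}
\sum_{a\,(\ell)}e^{2\pi\sqrt{-1}\,a/\ell}\,H_i\left(\tau+\frac a\ell\right).
\end{gather}
The only pole of \eqref{eq:sieve} is at $\infty$, and its principal part involves only $q^{-m}$ with $m\equiv1\pmod\ell$. Since $\pi$ is unramified at $\infty$, the same is true of $\Phi_i$. For these $m$ we have $\chi(m')=1$. By Lemma~\ref{lem:principal}, $\Tr\partial\Phi_i$ is a $\C_\ell$-linear combination of the functions in the theorem.

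On $Z_0$, the jets of the terms of \eqref{eq:sieve} with $a\not\equiv0$ tend to zero uniformly, since the action of $\nu^a$ on jets is bounded on compact sets. The jet of $\Phi_i$ at a point of $Z$ is the sum of the jets of \eqref{eq:sieve} at the $d$ points above it. So it tends to $(0,\Psi)$ uniformly on $Z$. By \eqref{eq:jet} and Lemma~\ref{lem:Z}, we have $\Tr\partial\Phi_i\to\Tr\Psi$ uniformly on $\mN$. Applying a continuous $\Q_\ell$-linear projection $\C_\ell\to\Q_\ell$ to the coefficients of the linear combinations finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\phi\in G$ be a Frobenius element at $2$. By (G1), $\rho_x(\phi)$ has eigenvalues $2$ and $1$. Their difference is a unit, so we may choose bases in which
\begin{gather*}
\rho(\phi)=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad\rho(\sigma)=\begin{pmatrix}a(\sigma)&b(\sigma)\\c(\sigma)&d(\sigma)\end{pmatrix}.
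\end{gather*}
The diagonal entries lie in $R$, because
\begin{gather}\label{eq:at}
a(\sigma)=t(\phi\sigma)-t(\sigma),\qquad t(\sigma)=a(\sigma)+\varepsilon(\sigma)a(\sigma^{-1}).
\end{gather}

Since $\chi(2)=\chi(3)=1$, twisting by $\chi$ permutes $\Sigma_\infty$. It induces an automorphism of $R$ of order at most $2$, which multiplies $t(\sigma)$ and $a(\sigma)$ by $\chi(\sigma)$. Let $R^+$ be the ring of invariants. It contains $T_m$ whenever $\chi(m)=1$. Let $R_0\subset R^+$ be the closed $\Z_\ell$-subalgebra generated by the squares $a(\sigma)^2$.

We will deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:dense} and the following result.

\begin{proposition}\label{prop:big}
Let $\Sigma\subset\Sigma_\infty$ be finite. There is an element $j\in\ell R^+$, with $x(j)\neq0$ for all $x\in\Sigma$, such that $\rho(G)$ contains $\diag(w,w^{-1})$ for every $w\in1+jR^+$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
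Only the class of $g$ modulo $\ell^k$ matters, so we may assume that $g\in\mC_0$. Choose a finite-dimensional space containing $g$ as in Lemma~\ref{lem:action}. Let $\Sigma$ be its set of systems of eigenvalues, and take $j$ from Proposition~\ref{prop:big}.

Suppose that $j'\in R$ vanishes nowhere on $\Sigma$. Then $g=g_1|j'$ for some $g_1\in\mC_0$. By Theorem~\ref{thm:dense} there exists $T\in R^+[1/\ell]$ with $\bp|T\equiv g_1\pmod{\ell^k}$. Since $j'$ has norm at most $1$, we obtain
\begin{gather}\label{eq:linear}
\bp|(\ell^ej'T)\equiv\ell^eg\pmod{\ell^{e+k}}\quad\text{for all }e.
\end{gather}

To prove (1), use (G2) to choose a complex conjugation $\sigma_\infty$ such that $a(\sigma_\infty)$ vanishes nowhere on $\Sigma$. (For each $x$, the conjugating elements which fail form a closed nowhere dense set.) Take $j'=a(\sigma_\infty)j$, and let $e$ be large enough that $\ell^eT\in R^+$. Since $j\in\ell R^+$, we can solve $w-w^{-1}=\ell^ejT$ with $w\in1+jR^+$. Choose $\sigma_w\in G$ with $\rho(\sigma_w)=\diag(w,w^{-1})$. As $t(\sigma_\infty)=0$, we have
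\begin{gather*}
t(\sigma_\infty\sigma_w)=a(\sigma_\infty)(w-w^{-1})=\ell^ej'T.
\end{gather*}
So the set of $\sigma\in G$ with $\bp|t(\sigma)\equiv\ell^eg\pmod{\ell^{e+k}}$ is non-empty. It is stable under conjugation, and it is open by Lemma~\ref{lem:action}. The Chebotarev density theorem gives (1).

To prove (2), take $j'=j$ and put $Q_0:=2^{\ell-1}$. The numbers $Q_0-1$ and $2/(Q_0+1)-1$ have the same positive valuation. So there exists $\kappa\in\Z_\ell$ with
\begin{gather*}
Q_0^\kappa=\frac2{Q_0+1}.
\end{gather*}
Since $Q_0+1$ is odd and greater than $1$, the number $\kappa$ is irrational. With $w=1+z$, $\alpha=Q_0w$ and $\beta=w^{-1}$, define
\begin{gather*}
M(z):=\frac{\alpha^\kappa(\alpha+1)-\beta^\kappa(\beta+1)}{Q_0^{2\kappa}\,(\alpha-\beta)}\in\Q_\ell[\![z]\!].
\end{gather*}
This series has positive radius of convergence, and
\begin{gather*}
M(0)=0,\qquad M'(0)=\frac{4\kappa+1+2Q_0/(Q_0+1)}{Q_0^{2\kappa}\,(Q_0-1)}\neq0.
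\end{gather*}
The inverse series also has positive radius of convergence and no constant term. So for all large $e$ there exists $z\in jR^+$, as small as we like, with $M(z)=\ell^ejT$.

Let $w=1+z$, choose $\sigma_w$ as before, and put $\sigma_0:=\phi^{\ell-1}\sigma_w$. Then $\rho(\sigma_0)=\diag(\alpha,\beta)$ and $\varepsilon(\sigma_0)=Q_0$. For $r\geq1$ define a continuous class function $G\to R$ by
\begin{gather*}
\mu_r(\sigma):=\varepsilon(\sigma)^{-2r}\left(\operatorname{tr}\operatorname{Sym}^r\rho(\sigma)+\operatorname{tr}\operatorname{Sym}^{r-1}\rho(\sigma)\right).
\end{gather*}
The value $\mu_r(\sigma_0)$ is given by the formula for $M(z)$ with $r$ in place of $\kappa$. Choose an even integer $r>0$ sufficiently close to $\kappa$ in $\Z_\ell$. By \eqref{eq:linear} and Lemma~\ref{lem:action}, the congruence
\begin{gather}\label{eq:mu}
\bp|\mu_r(\sigma)\equiv\ell^eg\pmod{\ell^{e+k}}
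\end{gather}
holds on an open set of $\sigma$ which contains $\sigma_0$ and is stable under conjugation. So it holds with $\sigma=\operatorname{Frob}_Q$ for a positive proportion of primes $Q$. The field $\Q(\sqrt{-n_1})$ is ramified at a prime not dividing $6\ell$, so we may also require that $Q$ be inert in it.

We have $\mu_r(\operatorname{Frob}_Q)=Q^{-2r}(T_{Q^r}+T_{Q^{r-1}})$. If $\pfrac{-n}Q=-1$, then by \eqref{eq:mult} the left side of \eqref{eq:mu} takes the value $n\,p\big(\frac{Q^{2r}n+1}{24}\big)$ at $n$. Dividing by the unit $n$ gives \eqref{eq:main}.
\end{proof}

It remains to prove Proposition~\ref{prop:big}. We first show that $R_0$ and $R^+$ agree near each classical point.

\begin{lemma}\label{lem:conductor}
Let $\Sigma\subset\Sigma_\infty$ be finite. There exists $j_0\in R_0$, vanishing nowhere on $\Sigma$, with $j_0R^+\subset R_0$.
\end{lemma}

\begin{proof}
By (G3) and \eqref{eq:at}, $R$ is topologically generated by finitely many elements $a(\sigma_i)$. Their squares lie in $R_0$, so the $R_0$-algebra which they generate is a finite $R_0$-module. It is compact and dense, so it equals $R$. Thus $R$ and its direct summand $R^+$ are finite $R_0$-modules.

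Fix $x\in\Sigma$ and consider the finite-dimensional algebra
\begin{gather*}
A_x:=R\otimes_{R_0,\,x}\overline\Q_\ell.
\end{gather*}
A point of $A_x$ is a homomorphism $x':R\to\overline\Q_\ell$ which agrees with $x$ on $R_0$. It is continuous because $R$ is finite over the compact ring $R_0$. By \cite[Theorem~1]{Ta}, $x'\circ t$ is the trace of a continuous semisimple two-dimensional representation $\rho'$.

For every $\sigma$ we have $x'(a(\sigma))=\pm x(a(\sigma))$. Since $a(1)=1$, the plus sign holds on an open normal subgroup of $G$. By \eqref{eq:at} the traces of $\rho'$ and $\rho_x$ agree there. By (G2) and Schur's lemma, $\rho'\cong\rho_x\otimes\psi$ for a character $\psi$ of $G$ of finite order.

The identity $t(\sigma)^2-t(\sigma^2)=2\varepsilon(\sigma)$ in $R$ gives $\det\rho'=\varepsilon$, so $\psi^2=1$. By (G1), $\psi$ is trivial on every Frobenius element at $2$ and at $3$. Hence $\psi$ is unramified outside $\ell\infty$ and $\psi(2)=\psi(3)=1$. Since $\pfrac2\ell=\pfrac3\ell=1$ exactly when $\ell\equiv\pm1\pmod{24}$, we have $\psi\in\{1,\chi\}$. So the points of $A_x$ are $x$ and $x\otimes\chi$.

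A tangent vector at such a point $x'$ is a derivation $D:R\to\overline\Q_\ell$ which vanishes on $R_0$, and it is again continuous. We have
\begin{gather*}
2\,x'(a(\sigma))\,D(a(\sigma))=D\big(a(\sigma)^2\big)=0.
\end{gather*}
By (G2), $x'(a(\sigma))\neq0$ for a dense set of $\sigma$. So $D(a(\sigma))=0$ for all $\sigma$, and $D=0$.

Therefore $A_x$ is a product of copies of $\overline\Q_\ell$ which are permuted transitively by the twist. Taking invariants shows that $R^+\otimes_{R_0,\,x}\overline\Q_\ell$ is spanned by $1$. By Nakayama's lemma, the finite $R_0$-module $R^+/R_0$ vanishes after localization at the prime $R_0\cap\ker x$. So its annihilator is not contained in this prime. The lemma follows by prime avoidance.
\end{proof}

We use the following part of Pink's classification. For a $2\times2$ matrix $\gamma$, write $\gamma^0:=\gamma-\frac12\operatorname{tr}\gamma$.

\begin{theorem}[Pink \cite{Pi}; see also {\cite[\S4]{Be}}]\label{thm:pink}
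Let $\ell$ be odd, let $A$ be a finite product of rings of integers of finite extensions of $\Q_\ell$, and let $\Gamma\subset\SL_2(A)$ be a closed pro-$\ell$ subgroup. Let $L$ be the closed additive group generated by $\{\gamma^0:\gamma\in\Gamma\}$. Then every element of $[L,L]$ has the form $\gamma^0$ with $\gamma\in\Gamma$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:big}]
Let $G_1\subset G$ be the intersection of $\ker\varepsilon$ with the kernels of the finitely many semisimplified residual representations. It is a closed normal subgroup, and each $\rho_x(G_1)$ is a pro-$\ell$ subgroup of $\SL_2(\mathcal O_x)$.

Every open subgroup of $G_1$ contains the commutator subgroup of an open subgroup of $G$. By (G2), its image under $\rho_x$ is Zariski dense in $\SL_2$. So we can choose $\sigma_1\in G_1$ such that
\begin{gather*}
j_1:=b(\sigma_1)c(\sigma_1)=a(\sigma_1)a(\sigma_1^{-1})-1\in R^+
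\end{gather*}
vanishes nowhere on $\Sigma$. Put $j:=\ell j_0j_1$, with $j_0$ as in Lemma~\ref{lem:conductor}, and let $w\in1+jR^+$.

Since $G$ is compact, it suffices to find, for each finite set $\Sigma'\subset\Sigma_\infty$, an element of $G$ whose image over $A:=\prod_{x\in\Sigma'}\mathcal O_x$ is $\diag(w,w^{-1})$. Let $\Gamma\subset\SL_2(A)$ be the image of $G_1$, and let $L$ be as in Theorem~\ref{thm:pink}. Then $L$ is a $\Z_\ell$-module which is stable under conjugation by $\rho(G)$.

Let $E_{12}$ and $E_{21}$ be the elementary nilpotent matrices. Conjugation by $\rho(\phi)$ acts on $E_{12}$, on diagonal matrices, and on $E_{21}$ by $2$, $1$ and $\frac12$. As $\ell\geq5$, these numbers are distinct modulo $\ell$. So $L$ contains the three corresponding components of each of its elements. In particular it contains $b(\sigma_1)E_{12}$ and $c(\sigma_1)E_{21}$.

The upper right entry of $\rho(\sigma)E_{12}\rho(\sigma)^{-1}$ is $a(\sigma)^2/\varepsilon(\sigma)$. Hence $L\cap AE_{12}$ is an $R_0$-module. Taking brackets, we find that
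\begin{gather*}
[L,L]\supset j_1R_0\cdot\diag(1,-1)\supset jR^+\cdot\diag(1,-1).
\end{gather*}
Since $\frac12(w-w^{-1})\in jR^+$, Theorem~\ref{thm:pink} gives $\gamma\in\Gamma$ with $\gamma^0=\frac12(w-w^{-1})\diag(1,-1)$. In each factor of $A$, the matrix $\gamma$ is then either $\diag(w,w^{-1})$ or $\diag(-w^{-1},-w)$. The second is impossible because $\Gamma$ is a pro-$\ell$ group and $w\equiv1\pmod\ell$.
\end{proof}

\section{Proofs of the applications}\label{sec:apps}

\subsection{Proof of Theorem~\ref{thm:spt}}
This follows from part (2) of Theorem~\ref{thm:main} and \eqref{eq:inC}.\qed

\subsection{Proof of Theorem~\ref{thm:E}}
Let $\Psi_E$ be a non-zero integer-valued Hecke eigenfunction attached to $E$ on the supersingular points of $Y$ in characteristic $\ell$. Composing with reduction gives a locally constant function on $Z$. So $g:=\Tr\Psi_E$ lies in $\mC_0$. Since $a_2=a_3=1$, we have $\Psi_E|W_2=\Psi_E|W_3=-\Psi_E$. Hence $g(n)$ is the sum of $\Psi_E$ over the Heegner points with $b\equiv1\pmod{12}$.

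For squarefree $n\in\mN$, the formula of Gross \cite{Gr}, in the generality of \cite[Theorem~1.2]{CST}, gives
\begin{gather}\label{eq:gross}
g(n)^2=C_E\sqrt n\,L(E,1)\,L(E^{(-n)},1),
\end{gather}
where $C_E\neq0$ does not depend on $n$. By \eqref{eq:equiv}, $g$ is a Hecke eigenfunction, so $g(nm^2)$ is an integer multiple of $g(n)$ when $(m,6\ell)=1$. Kolyvagin's theorem \cite{Ko} says that $L(E^{(-n)},1)=0$ if $E^{(-n)}(\Q)$ is infinite. Thus $g(n)=0$ for every $n\in\mN$ with this property.

The twists by $-n$ with $n\in\mN$ have the same root number as $E$, which is $+1$. By the non-vanishing theorem of Friedberg and Hoffstein \cite{FH} for twists with prescribed local behavior, there is a squarefree $n_1\in\mN$ with $L(E^{(-n_1)},1)\neq0$. By \eqref{eq:gross} we may choose $k$ with $\ell^k\nmid g(n_1)$.

Apply part (2) of Theorem~\ref{thm:main} with $e=N-k$, requiring that $\pfrac{-n_1}Q=-1$. This proves the first assertion, and it also gives
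\begin{gather}\label{eq:nonzero}
p\pfrac{Q^{2r}n_1+1}{24}\not\equiv0\pmod{\ell^N}.
\end{gather}

Suppose that the second assertion is false. Let $A$ be $24\ell Q$ times a common multiple of the moduli of the progressions. Write $E$ as $y^2=f(x)$ with $f$ a monic cubic. Take $x=-n_1u^2$, where $u\in\Q$ is large in the real absolute value and in the $p$-adic absolute value for each $p\mid A$. Then $-f(x)$ is positive and lies in $n_1\Q_p^{\times2}$ for each $p\mid A$.

Let $n_0$ be the squarefree part of $-f(x)$. The point with abscissa $x$ has large height, so it gives a point of infinite order on $E^{(-n_0)}$. For each $p\mid A$, the ratio $n_1/n_0$ is the square of a $p$-adic unit. So there is an integer $m$ with $n:=n_0m^2\equiv n_1\pmod A$.

This $n$ satisfies the hypotheses of the first assertion, so $(Q^{2r}n+1)/24$ lies in one of the progressions. Then $(Q^{2r}n_1+1)/24$ lies in the same progression, which contradicts \eqref{eq:nonzero}.\qed

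\subsection{Proof of Corollary~\ref{cor:density}}
Choose $k$ such that $g(n)\not\equiv0\pmod{\ell^k}$ on a set of positive upper density. Take $e$ and $Q$ as in part (1) of Theorem~\ref{thm:main}. By \eqref{eq:hecke}, for each $n$ in this set at least one of $\bp(Q^2n)$, $\bp(n)$, $\bp(n/Q^2)$ is non-zero modulo $\ell^{e+k}$. The corollary follows with $N=e+k$.\qed

\end{document}
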